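\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sdim}{\operatorname{sdim}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[A converse to the denominator identities]{A Converse to the Denominator Identities of Affine Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The identities of Macdonald and Kac--Wakimoto show that certain products and quotients of Jacobi theta functions solve a heat equation. Skoruppa asked whether root systems account for all theta blocks with this property, and Wang proved that they do. In this paper we solve the corresponding problem for arbitrary theta quotients, allowing denominators, characteristics, any level and an indefinite index. We prove that every solution is a product of factors from four explicit families, all of which come from denominators of affine Lie superalgebras. In particular, the Macdonald identities give all holomorphic Jacobi forms of singular weight that are theta quotients.
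\end{abstract}

\maketitle

\section{Introduction}

The triple and quintuple product identities express two theta series as infinite products. In 1972, Macdonald \cite{Mac} found an identity of this kind for every affine root system. These turned out to be the denominator identities of affine Lie algebras, and in 1978 Kac \cite{Kac78} extended this interpretation to superalgebras without isotropic simple roots. In 1994, Kac and Wakimoto \cite{KW} stated denominator identities in the presence of isotropic roots, where the product has poles. Proofs in general were given by Gorelik and Reif \cite{Gor,GR,Rei}.

In all of these identities the sum is supported on a quadric. Equivalently, the product is annihilated by a heat operator. In this paper we show that this property characterizes the denominators among all quotients of theta functions.

\subsection{Denominators and theta blocks}
For $\tau\in\HH$ and $w\in\CC$ we put $q=e^{2\pi i\tau}$, $\zeta=e^{2\pi iw}$ and
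\begin{align*}
\vartheta(\tau,w)&=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\ge1}(1-q^n)(1-q^n\zeta)(1-q^n\zeta^{-1}),\\
\vartheta_{01}(\tau,w)&=\prod_{n\ge1}(1-q^n)(1-q^{n-1/2}\zeta)(1-q^{n-1/2}\zeta^{-1}).
\end{align*}
We abbreviate $\vartheta(w)=\vartheta(\tau,w)$ and $\vartheta(x\pm y)=\vartheta(x+y)\vartheta(x-y)$.

By a \emph{basic} Lie superalgebra we mean a simple Lie algebra or one of the simple superalgebras
$$
\mathfrak{sl}(m|n)\ (m\ne n),\quad \psl(n|n),\quad \osp(m|2n),\quad D(2,1;a)\ (a\in\RR),\quad F(4),\quad G(3).
$$
The roots of such an algebra $\g$ span a real vector space with a non-degenerate symmetric bilinear form \cite{Kac77}. Up to a function of $\tau$, the super-denominator of its affinization is
$$
\vartheta_\g(\tau,z)=\prod_{\alpha}\vartheta\big((\alpha,z)\big)^{\sdim\g_\alpha},
$$
where $\alpha$ runs over the roots modulo sign. When $\g$ is a Lie algebra, a suitable power of $\eta$ turns $\vartheta_\g$ into a holomorphic Jacobi form of singular weight. It is a theta block in the sense of Gritsenko--Skoruppa--Zagier \cite{GSZ}, who also studied theta quotients of weight $1/2$ in one variable.

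Answering a question of Skoruppa, Wang \cite{Wan} proved that every theta block of singular weight comes from a root system. Aoki and Kawanoue \cite{AK} obtained a related characterization of finite and affine root systems. These results concern products with positive exponents on a Euclidean space. Thus they do not cover general quotients, or any of the denominators with isotropic roots.

\subsection{Theta quotients and the heat equation}
Let $V\neq0$ be a real vector space with a non-degenerate symmetric bilinear form $(-,-)$ of any signature, and let $\Delta$ be its Laplacian. For $s=(s_1,s_2)\in\RR^2$ we write $s(\tau)=s_1\tau+s_2$. A lattice $\Lambda\subset\RR^2$ then gives a lattice $\Lambda(\tau)\subset\CC$. A \emph{theta quotient} is a function on $\HH\times V_\CC$ given by a finite product
\begin{equation}\label{eq:def}
\Theta(\tau,z)=e^{Q(\tau,z)}\prod_j\sigma\big((\alpha_j,z)-s^{(j)}(\tau);\,\Lambda_j(\tau)\big)^{m_j}.
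\end{equation}
Here $\sigma$ is the Weierstrass function, $0\ne\alpha_j\in V$, $s^{(j)}\in\RR^2$, $m_j\in\ZZ$, and $Q$ is a polynomial of degree at most two in $z$ whose coefficients are holomorphic in $\tau$. This class contains all quotients of products of functions $\eta(N\tau)$ and $\vartheta(N\tau,(\alpha,z)+a\tau+b)$. We make no rationality assumption.

The divisor of $\Theta$ is supported on hyperplanes
$$
H(\alpha,s)=\{(\tau,z):(\alpha,z)=s(\tau)\}.
$$
We call $\alpha$ a \emph{normal} of $\Theta$ if some $H(\alpha,s)$ occurs in the divisor. We call $\Theta$ \emph{singular} of index $\kappa\in\RR$ if
\begin{equation}\label{eq:heat}
D_\kappa\Theta=h(\tau)\Theta,\qquad D_\kappa=\Delta-4\pi i\kappa\,\partial_\tau,
\end{equation}
for some holomorphic function $h$. The case $\kappa=0$ is allowed. The Fourier expansion of a holomorphic Jacobi form of singular weight involves only terms $q^ne^{2\pi i(\ell,z)}$ with $2n=(\ell,\ell)$, so such a form satisfies \eqref{eq:heat} with $\kappa=1$ and $h=0$.

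Singular theta quotients are preserved by the real Jacobi group, by similarities of $V$, and by multiplication by nowhere vanishing functions of $\tau$ (see Section \ref{sec:sym}). We call two of them \emph{equivalent} if they are related by these operations.

\subsection{Main results}
\begin{theorem}\label{th:main}
Let $\Theta$ be a theta quotient whose normals span $V$. Then $\Theta$ is singular of index $\kappa$ if and only if there is an orthogonal decomposition $V=\bigoplus V_j$ such that $\Theta=\prod\Theta_j$, where each $\Theta_j$ is a theta quotient on $V_j$ of index $\kappa$ equivalent to one of the following singular theta quotients.
\begin{itemize}
\item[(a)] The function $\vartheta_\g$, where $\g$ is basic and $\g\ne\psl(n|n)$.
\item[(b)] For a root system of type $B_r$ $(r\ge2)$, $F_4$ or $G_2$, with $p=2,2,3$ respectively, the function
$$
\prod_{\alpha>0\ \mathrm{short}}\vartheta\big(\tau,(\alpha,z)\big)\prod_{\alpha>0\ \mathrm{long}}\vartheta\big(p\tau,(\alpha,z)\big).
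$$
\item[(c)] For $m,n\ge1$ and the quadratic form $\sum_{i\le m}x_i^2-\sum_{j\le n}y_j^2$, the function
$$
\frac{\prod_{i<j}\vartheta(x_i\pm x_j)\prod_{i<j}\vartheta(y_i\pm y_j)}{\prod_{i,j}\vartheta(x_i\pm y_j)}\prod_i\vartheta(2\tau,2x_i)\prod_j\vartheta_{01}(2\tau,2y_j).
$$
\item[(d)] For $m=n\ge2$, $s\in\RR^2$ and the restriction of the same form to $\sum x_i=\sum y_j=0$, the function
$$
\frac{\prod_{i<j}\vartheta(x_i-x_j)\,\vartheta(y_i-y_j)}{\prod_{i,j}\vartheta\big(x_i-y_j-s(\tau)\big)}.
$$
\end{itemize}
\end{theorem}

Family (b) consists of the denominators of $D_{r+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, and family (c) consists of the super-denominators of type $A(2m-1,2n-1)^{(2)}$. Family (d) has index zero. It is the only family with a continuous parameter in its characteristics, and it reduces to $\vartheta_{\psl(n|n)}$ at $s=0$. The other twisted affine algebras do not appear separately, because their denominators are equivalent to members of the list.

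The holomorphic case is a converse to the Macdonald identities for arbitrary level and multiplier.

\begin{corollary}\label{cor:hol}
Suppose that a theta quotient is a holomorphic Jacobi form of singular weight and positive-definite index. Then it is a product of factors equivalent to $\vartheta_\g$ for a simple Lie algebra $\g$, to $\vartheta_{\osp(1|2r)}$, or to a member of {\rm(b)}. In rank one it is equivalent to the triple product $\vartheta(w)$ or to the quintuple product $\vartheta(2w)/\vartheta(w)$.
\end{corollary}

The case without characteristics extends the theorem of \cite{Wan} to eutactic stars with signs.

\begin{corollary}\label{cor:star}
Let $m:V\setminus\{0\}\to\ZZ$ be an even function whose support is finite, spans $V$, and is not the union of two non-empty orthogonal subsets. Then
$$
\prod_{\alpha\bmod\pm1}\vartheta\big((\alpha,z)\big)^{m(\alpha)}
$$
is singular if and only if, up to a similarity, $m(\alpha)=\sdim\g_\alpha$ for a basic Lie superalgebra $\g$. If $V$ is definite, then $\g$ is a simple Lie algebra or $\osp(1|2r)$.
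\end{corollary}

\subsection{Outline of the proof}
Along a hyperplane with non-isotropic normal, the heat equation forces a simple zero and a reflection symmetry. This principle was used for Jacobi forms in \cite{Wan} and for orthogonal modular forms by Wang and Williams \cite{WW}. If there are no other hyperplanes, we classify the divisor by the semilattice arguments familiar from extended affine root systems \cite{Sai,AABGP}.

A hyperplane with isotropic normal is characteristic for $\Delta$. It has no associated reflection, and the equation does not restrict the multiplicity at its generic point. We therefore pass to codimension two, where the leading term of $\Theta$ solves the wave equation in two variables. This determines the entire divisor in each hyperbolic plane. From these planes we build a generalized root system and apply Serganova's classification \cite{Ser}. The positions of the hyperplanes are then fixed by a translation.

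For the converse, we show that $D_\kappa\Theta/\Theta$ is an abelian function without poles. Arguments of this type are standard for elliptic Calogero--Sutherland systems (see \cite{Lan}). The singularity of the listed functions is not new, and we include a proof for completeness.

\subsection{Outline of the paper}
Section \ref{sec:pre} fixes notation. Section \ref{sec:div} derives the constraints on the divisor. Sections \ref{sec:real} and \ref{sec:iso} classify the divisors without and with isotropic normals. Section \ref{sec:ex} verifies the heat equation for the four families, and Section \ref{sec:proof} completes the proofs. We end with a remark and a question.

\section{Preliminaries}\label{sec:pre}

\subsection{Divisors of theta quotients}
For $0\ne\alpha\in V$ we define
$$
S_\alpha=\{s\in\RR^2:\ H(\alpha,s)\text{ occurs in the divisor of }\Theta\}.
$$
Thus $S_{t\alpha}=tS_\alpha$. The normals lie on finitely many lines. We write
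$$
\Lambda_\alpha=\{t\in\RR^2:S_\alpha+t=S_\alpha\}
$$
for the group of periods of $S_\alpha$, and $G_\alpha$ for the group generated by $S_\alpha-S_\alpha$. If $\alpha$ is a normal then $\Lambda_\alpha\subset G_\alpha$.

\begin{lemma}\label{lem:density}
If $\alpha$ is a normal, then $S_\alpha$ is closed, discrete and of finite positive density. Two theta quotients with the same divisor differ by a factor $e^Q$ as in \eqref{eq:def}.
\end{lemma}
\begin{proof}
As a function of $s$, the order of $\Theta$ along $H(\alpha,s)$ is a finite linear combination of indicator functions of cosets of lattices. Group the terms by the commensurability class of the lattice. Each partial sum is periodic under a lattice, and at least one is nonzero. Cosets of incommensurable lattices meet in a set of density zero, so the first claim follows.

For the second claim, consider a quotient \eqref{eq:def} with zero divisor. The factors belonging to one line $\RR\alpha$ multiply to an entire function of $(\alpha,z)$ without zeros and of order at most two. This is the exponential of a polynomial of degree at most two.
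\end{proof}

\subsection{Symmetries of the heat equation}\label{sec:sym}
For $\mathbf p=(\lambda,\mu)\in V^2$ we put $\alpha(\mathbf p)=((\alpha,\lambda),(\alpha,\mu))\in\RR^2$ and
$$
(T_{\mathbf p}\Theta)(\tau,z)=e^{\pi i\kappa((\lambda,\lambda)\tau+2(\lambda,z))}\,\Theta(\tau,z+\lambda\tau+\mu).
$$
The operators $T_{\mathbf p}$ commute with $D_\kappa$, and they commute with each other up to constants. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\RR)$, the classical transformation
$$
\Theta\longmapsto e^{-\pi i\kappa c(z,z)/(c\tau+d)}\,\Theta\Big(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Big)
$$
takes solutions of \eqref{eq:heat} to solutions with a different $h$. A \emph{similarity} is a linear isomorphism that multiplies the form by a nonzero real number. It rescales $\kappa$.

On divisors, these operations realize all moves
\begin{equation}\label{eq:move}
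S_\alpha\longmapsto\big(S_\alpha-\alpha(\mathbf p)\big)g,\qquad \mathbf p\in V^2,\quad g\in\GL_2^+(\RR).
\end{equation}
We call a move with $g=1$ a \emph{translation}. A translation can shift the sets $S_\alpha$ independently for linearly independent vectors $\alpha$.

\subsection{Generalized root systems}
For non-isotropic $\gamma$ we write $\gamma^\vee=2\gamma/(\gamma,\gamma)$ and $r_\gamma\beta=\beta-(\beta,\gamma^\vee)\gamma$. A set of vectors is \emph{irreducible} if it is not the union of two non-empty orthogonal subsets. Let $\varepsilon_1,\dots,\varepsilon_m,\delta_1,\dots,\delta_n$ be orthogonal vectors with $\varepsilon_i^2=1$ and $\delta_j^2=-1$. Define
\begin{align*}
C(m,n)&=\{\pm\varepsilon_i\pm\varepsilon_j,\ \pm\delta_i\pm\delta_j,\ \pm\varepsilon_i\pm\delta_j\}\setminus\{0\},\\
BC(m,n)&=C(m,n)\cup\{\pm\varepsilon_i,\pm\delta_j\},
\end{align*}
where $i=j$ is allowed. The following is Serganova's classification of weak generalized root systems.

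\begin{theorem}[\cite{Ser}; see also \cite{GS}]\label{th:ser}
Let $R=-R$ be a finite irreducible subset of $V\setminus\{0\}$ that spans $V$ and contains an isotropic vector. Assume:
\begin{enumerate}
\item if $\beta,\gamma\in R$ and $\gamma$ is non-isotropic, then $(\beta,\gamma^\vee)\in\ZZ$ and $r_\gamma\beta\in R$;
\item if $\alpha,\beta\in R$, $\alpha$ is isotropic and $(\alpha,\beta)\ne0$, then at least one of $\beta\pm\alpha$ lies in $R$.
\end{enumerate}
Then $R$ is similar to the root system of a basic Lie superalgebra other than $\psl(2|2)$, or to $C(m,n)$ or $BC(m,n)$ with $m,n\ge1$. In the first case exactly one of $\beta\pm\alpha$ in {\rm(2)} is a root.
\end{theorem}

\section{The divisor of a singular theta quotient}\label{sec:div}

In this section $\Theta$ is singular.

\begin{lemma}\label{lem:lead}
Let $H(\alpha_j,s^{(j)})$ be the components of the divisor through a point $(\tau_0,z_0)$, with multiplicities $\mu_j$. Then $F(w)=\prod(\alpha_j,w)^{\mu_j}$ satisfies $\Delta F=0$.
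\end{lemma}
\begin{proof}
Put $d=\sum\mu_j$ and evaluate at $(\tau_0,z_0+\epsilon w)$ for generic $w$. For some constant $C\ne0$ we have
$$
\Delta\Theta=C\epsilon^{d-2}\Delta F(w)+O(\epsilon^{d-1}),\qquad \partial_\tau\Theta=O(\epsilon^{d-1}),\qquad \Theta=O(\epsilon^d).
$$
Now let $\epsilon\to0$ in \eqref{eq:heat}.
\end{proof}

\begin{lemma}\label{lem:refl}
Let $\gamma$ be a non-isotropic normal and let $s\in S_\gamma$. Then $\Theta$ has a simple zero along $H(\gamma,s)$, and for every normal $\beta$,
\begin{equation}\label{eq:refl}
S_{r_\gamma\beta}=S_\beta-(\beta,\gamma^\vee)s,\qquad (\beta,\gamma^\vee)\,G_\gamma\subset\Lambda_\beta .
\end{equation}
The group $G_\gamma$ is a lattice. Either $S_\gamma$ is a coset of $G_\gamma$, or it consists of three of the four classes modulo $2G_\gamma$ in such a coset. In the latter case $\Lambda_\gamma=2G_\gamma$.
\end{lemma}
\begin{proof}
At a generic point of $H(\gamma,s)$, Lemma \ref{lem:lead} gives $\mu(\mu-1)(\gamma,\gamma)=0$, so the multiplicity $\mu$ is $1$.

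Choose $\mathbf p$ with $\gamma(\mathbf p)=s$ and put $f=T_{\mathbf p}\Theta$. Near a generic point of the hyperplane $x:=(\gamma,z)=0$, expand $f=\sum_{j\geq0}f_jx^j$, where the $f_j$ are functions of $\tau$ and the projection of $z$ to $\gamma^\perp$. Equation \eqref{eq:heat} expresses $f_{j+2}$ as a linear differential operator applied to $f_j$. Since $f_0=0$, all even terms vanish. Hence $f(\tau,r_\gamma z)=-f(\tau,z)$ everywhere.

The divisor of $\Theta$ is therefore invariant under $z\mapsto r_\gamma z+s(\tau)\gamma^\vee$. This is the first formula in \eqref{eq:refl}, and the second follows by varying $s$.

For $\beta=\gamma$ we get $2G_\gamma\subset\Lambda_\gamma$. By Lemma \ref{lem:density}, $G_\gamma$ is discrete and of rank two. Thus $S_\gamma$ is a union of classes modulo $2G_\gamma$ in one coset of $G_\gamma$. There are at least three classes, because their differences generate $G_\gamma/2G_\gamma$. Finally, no nonzero translation of $(\ZZ/2)^2$ preserves a subset with three elements.
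\end{proof}

We call the components with non-isotropic normal \emph{mirrors}. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:plane}
Let $\alpha$ be an isotropic normal, and let $P$ be the plane spanned by $\alpha$ and a normal not orthogonal to $\alpha$. Then the second isotropic line of $P$ contains a normal $\beta$ with the following properties. The groups $\Lambda_\alpha$ and $\Lambda_\beta$ are the same lattice $\Lambda$. Every normal in $P$ is proportional to $\alpha$, $\beta$ or $\alpha\pm\beta$. After a translation, one of the following holds.
\begin{itemize}
\item[(I)] $S_\alpha=S_\beta=\Lambda$, and the corresponding components are simple poles. The lattice $\Lambda$ is the disjoint union of $S_{\alpha+\beta}$ and $S_{\alpha-\beta}$, and each of these is a possibly empty union of classes modulo $2\Lambda$.
\item[(II)] $S_\alpha=S_\beta=(\Lambda+e)\cup(\Lambda-e)$ and $S_{\alpha+\beta}=S_{\alpha-\beta}=\Lambda$. Either $e=0$ and the components with normals $\alpha,\beta$ are double poles, or $4e\notin\Lambda$ and they are simple poles.
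\end{itemize}
\end{lemma}
\begin{proof}
Let $\beta$ span the second isotropic line of $P$, and put $u=(\alpha,w)$ and $v=(\beta,w)$.

\emph{Step 1: the local structure.} Let $s\in S_\alpha$. Take a generic point of the intersection of $H(\alpha,s)$ with any component whose normal lies in $P\setminus\RR\alpha$. Every component through this point has its normal in $P$. By Lemma \ref{lem:refl}, the function in Lemma \ref{lem:lead} is a multiple of
$$
F=u^\mu v^\nu\prod_{j=1}^k(u-c_jv),\qquad \mu\ne0,\quad(\nu,k)\ne(0,0),
$$
where the $c_j$ are distinct nonzero real numbers.

Since $\partial_u\partial_vF=0$, no monomial of $F$ involves both variables. The monomial $u^\mu v^{\nu+k}$ occurs, so $\nu=-k$ and $k\ge1$. The monomial $u^{\mu+k}v^\nu$ occurs, so $\mu=-k$. It follows that $\prod(u-c_jv)=u^k+Cv^k$. As the $c_j$ are real, either $k=1$, or $k=2$ and $c_2=-c_1$.

In particular $\beta$ is a normal. We may apply the argument to $H(\alpha,s)\cap H(\beta,t)$ for all $s\in S_\alpha$ and $t\in S_\beta$. Thus all these components are poles of one order $k$, and each such intersection lies on exactly $k$ mirrors $H(\alpha-c\beta,s-ct)$. Conversely, every mirror with normal in $P$ meets $H(\alpha,s)$, so it arises in this way.

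\emph{Step 2: the poles.} For $\gamma=\alpha-c\beta$ we have $(\alpha,\gamma^\vee)=1$ and $r_\gamma\alpha=c\beta$. If $H(\gamma,s-ct)$ is a mirror, then \eqref{eq:refl} gives
\begin{equation}\label{eq:similar}
S_\alpha-s=c\,(S_\beta-t).
\end{equation}
Comparing densities shows that $|c|$ is independent of all choices. We rescale $\beta$ so that $c=\pm1$. Then $\Lambda_\alpha=\Lambda_\beta=:\Lambda$.

Fix $t$. Two points $s$ for which \eqref{eq:similar} holds with the same sign differ by an element of $\Lambda$. Hence $S_\alpha$ is a union of at most two cosets of $\Lambda$, and $\Lambda$ is a lattice by Lemma \ref{lem:density}.

\emph{Step 3: the mirrors.} Suppose that there are two cosets. After a translation, $S_\alpha=S_\beta=(\Lambda+e)\cup(\Lambda-e)$. We have $4e\notin\Lambda$, since otherwise $2e$ would be a period. For $s\in\Lambda+\epsilon e$ and $t\in\Lambda+\epsilon'e$ with signs $\epsilon,\epsilon'$, equation \eqref{eq:similar} holds only for $c=\epsilon\epsilon'$. Therefore $k=1$ and $S_{\alpha\pm\beta}=\Lambda$. This is case (II).

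Otherwise we may assume that $S_\alpha=S_\beta=\Lambda$, so $S_{\alpha\pm\beta}\subset\Lambda$. If $k=2$, we are in case (II) with $e=0$. Let $k=1$. Any $x,y\in\Lambda$ with $x\equiv y\bmod2\Lambda$ can be written as $x=s+t$ and $y=s-t$ with $s,t\in\Lambda$. Hence exactly one of the statements $x\in S_{\alpha+\beta}$ and $y\in S_{\alpha-\beta}$ is true. This gives case (I).
\end{proof}

In case (I) we change the sign of $\beta$ if necessary, so that $S_{\alpha+\beta}$ consists of $j\in\{2,3,4\}$ classes modulo $2\Lambda$. We then say that $P$ has type $\mathrm I_j$.

Suppose now that the normals span $V$. Their irreducible components span mutually orthogonal subspaces, which are therefore non-degenerate, and the divisor splits accordingly. The conclusions of Lemmas \ref{lem:refl} and \ref{lem:plane} hold for each part and are preserved by the moves \eqref{eq:move}. In the next two sections we use only these conclusions, and we replace $V$ by the span of one irreducible component.

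\section{The classification without isotropic normals}\label{sec:real}

\begin{proposition}\label{prop:real}
If no normal is isotropic, then up to a move the divisor is that of $\vartheta_\g$ for a simple Lie algebra $\g$, of $\vartheta_{\osp(1|2r)}$, or of a member of {\rm(b)}.
\end{proposition}
\begin{proof}
The reflections in the normals permute the finite spanning set of normals of norm $\pm1$. They therefore generate a finite irreducible reflection group $W$, and the form is definite. By \eqref{eq:refl}, multiplication by $(\alpha,\beta^\vee)(\beta,\alpha^\vee)$ maps the lattice $G_\alpha$ into itself, so this number is an integer. Hence $W$ is the Weyl group of a reduced root system $R$, and the normals are the multiples of the roots. In the hyperoctahedral case we take $R=B_r$.

Translate so that $0\in S_\alpha$ for all simple roots. By \eqref{eq:refl}, $S_{w\alpha}=S_\alpha$ for $w\in W$. Thus $S_\alpha$ contains $0$ and depends only on the length of the root $\alpha$. If $\alpha$ lies in a subsystem $A_2$, then \eqref{eq:refl} gives $G_\alpha\subset\Lambda_\alpha$, so $S_\alpha$ is a lattice. This settles the simply laced systems of rank at least two. In rank one, the two alternatives of Lemma \ref{lem:refl} give $\vartheta(w)$ and $\vartheta(2w)/\vartheta(w)$.

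In the remaining cases, let $S$ and $T$ be the sets attached to short and long roots, and let $p$ be the ratio of their norms. By \eqref{eq:refl},
$$
S+T=S,\qquad T+pS=T.
$$
Suppose that both are lattices. Then $pS\subset T\subset S$. If $T=S$ we obtain $\vartheta_\g$ with root system $R$, and if $T=pS$ we obtain $\vartheta_\g$ with the dual root system. Otherwise a move gives $S=\ZZ^2$ and $T=p\ZZ\oplus\ZZ$, which is (b).

If they are not both lattices, then $R=B_r$. For $r\ge3$ the set $T$ is a lattice, and for $r=2$ we can interchange long and short roots by rescaling them. We may thus assume that $S=G\setminus(s+2G)$ for a lattice $G$ and some $s\in G$. The two relations above now give $T=2G$.

Translate each of the $r$ standard coordinates by $s$. This preserves $T$ and replaces $S$ by $G\setminus2G$. After a move with $2G=\ZZ^2$, we obtain the divisor of
$$
\vartheta_{\osp(1|2r)}=\prod_{i<j}\vartheta(z_i\pm z_j)\prod_i\frac{\vartheta(2z_i)}{\vartheta(z_i)}.\qedhere
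$$
\end{proof}

\section{The classification with isotropic normals}\label{sec:iso}

\begin{proposition}\label{prop:iso}
If some normal is isotropic, then up to a move the divisor is that of a member of {\rm(a)}, {\rm(c)} or {\rm(d)}.
\end{proposition}
\begin{proof}
\emph{Step 1: normalizing the roots.} Join two isotropic normals when they are not orthogonal. Let $I$ be a connected component of this graph and let $V_1$ be its span. Since the normals span $V$, every isotropic normal lies in a plane as in Lemma \ref{lem:plane}. By the same lemma, a normal that is not orthogonal to $V_1$ lies in such a plane spanned by two members of $I$. By irreducibility this applies to every normal.

It follows that the period lattices of all isotropic normals are homothetic. After a move, each isotropic line of normals contains a unique pair $\pm\alpha$ with $\Lambda_\alpha=\ZZ^2$. We call these vectors the \emph{isotropic roots}.

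Each non-isotropic line of normals is spanned by a vector $\gamma_0=\alpha\pm\beta$, where $\alpha,\beta$ are isotropic roots. The set $S_{\gamma_0}$ consists of one to four classes modulo $2\ZZ^2$ in a coset of $\ZZ^2$. Put $\gamma=\gamma_0/2$ if there is one class, and $\gamma=\gamma_0$ otherwise. Then $G_\gamma$ is a sublattice of $\ZZ^2$ containing a primitive vector. This property determines $\pm\gamma$, so the choice of plane does not matter. We call $\pm\gamma$ \emph{even roots}, and we call them \emph{punctured} if there are three classes.

Let $R$ consist of the isotropic roots, the even roots, and the halves of the punctured roots. Up to sign, the roots in a plane of Lemma \ref{lem:plane} are as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|l}
\mathrm I_4&\alpha,\ \beta,\ \alpha+\beta\\
\mathrm I_3&\alpha,\ \beta,\ \alpha+\beta,\ (\alpha+\beta)/2,\ (\alpha-\beta)/2\\
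\mathrm I_2\text{ and }\mathrm{II}&\alpha,\ \beta,\ \alpha+\beta,\ \alpha-\beta.
\end{array}
\end{equation}

\emph{Step 2: identifying $R$.} Condition (2) of Theorem \ref{th:ser} can be read off from \eqref{eq:table}. To check (1), let $\gamma$ be an even root. By \eqref{eq:refl}, $S_{r_\gamma\beta}$ is a translate of $S_\beta$, so $r_\gamma$ preserves $R$. If $\beta$ is isotropic or even, then
$$
(\beta,\gamma^\vee)G_\gamma\subset\Lambda_\beta\subset\ZZ^2,
$$
and hence $(\beta,\gamma^\vee)\in\ZZ$. If $\beta$ is punctured, then $\Lambda_\beta=2\ZZ^2$, so also $(\beta/2,\gamma^\vee)\in\ZZ$. Replacing $\gamma$ by $\gamma/2$ doubles these integers. Thus Theorem \ref{th:ser} applies.

The system $BC(m,n)$ cannot occur, because it has six pairs of roots in the plane spanned by $\varepsilon_1$ and $\delta_1$.

Suppose that some plane has type II. This can be detected from the poles with normal $\alpha$ alone, so by connectedness every plane has type II. Then the sum and the difference of any two non-orthogonal isotropic roots are both roots. This excludes the basic superalgebras in Theorem \ref{th:ser}. It also excludes $C(m,n)$ with $m\ge2$, by the pair $\varepsilon_1-\delta_1$, $\varepsilon_2-\delta_1$, and similarly with $n\ge2$. Hence $V$ is a single plane, and Lemma \ref{lem:plane}(II) describes the divisor of (d) with $n=2$.

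From now on all planes have type I. All poles are then simple, and $S_\alpha$ is a coset of $\ZZ^2$ for each isotropic root.

\emph{Step 3: fixing the characteristics.} Let $R$ be the root system of $\psl(n|n)$ with $n\ge3$. The simple roots of its even part form a basis of $V$. Translate so that $0\in S_\gamma$ for these roots. By \eqref{eq:refl}, the divisor is invariant under the Weyl group of the even part. All planes have type $\mathrm I_4$, so $S_\gamma=\ZZ^2$ for every even root. The roots $\varepsilon_i-\delta_j$ form one orbit, so they share one coset $s+\ZZ^2$. This is (d).

In every other case, $V$ has a basis consisting of one isotropic root $\alpha_0$ and the simple roots of an even subsystem $R'$, such that every isotropic root lies in $\pm W(R')\alpha_0$. With the usual coordinates \cite{Kac77}, one can take:
$$
\begin{array}{c|c|c}
R&R'&W(R')\alpha_0\\ \hline
\mathfrak{sl}(m|n)&A_{m-1}+A_{n-1}&\varepsilon_i-\delta_j\\
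\osp(2|2n)&C_n&\varepsilon\pm\delta_j\\
\osp(m|2n),\ m\ge3&\mathfrak{so}(m)+A_{n-1}&\delta_j\pm\varepsilon_i\\
D(2,1;a)&2A_1&\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\\
F(4)&B_3&\frac12(\delta\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3)\\
G(3)&G_2&\delta\pm\varepsilon_i\\
C(m,n)&C_m+A_{n-1}&\delta_j\pm\varepsilon_i
\end{array}
$$
Translate so that $0\in S_\gamma$ for every vector $\gamma$ of this basis. The divisor is then invariant under $W(R')$. Hence $S_\alpha=\ZZ^2$ for all isotropic roots, and $0\in S_\gamma$ for all $\gamma\in R'$. We determine the mirrors one plane at a time.

In a plane of type $\mathrm I_4$ we have $S_{\alpha+\beta}=\ZZ^2$.

Type $\mathrm I_3$ occurs only for $\osp(m|2n)$ with $m$ odd and for $G(3)$. There $(\alpha-\beta)/2=\pm\varepsilon_i$ lies in $R'$. Thus $S_{\alpha-\beta}=2\ZZ^2$ and $S_{\alpha+\beta}=\ZZ^2\setminus2\ZZ^2$. If $R$ is the root system of $\g$, these two types exhaust all planes, and we have obtained the divisor of $\vartheta_\g$.

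For $R=C(m,n)$, the planes spanned by $\varepsilon_i$ and $\delta_j$ have type $\mathrm I_2$, and the other planes have type $\mathrm I_4$. The set $S_{2\varepsilon_i}$ contains $0$, so it is a sublattice of index two in $\ZZ^2$, and it is independent of $i$. An element of $\SL_2(\ZZ)$ takes it to $2\Z	Z\oplus\ZZ$. The set $S_{2\delta_j}$ is its complement. This is the divisor of (c).
\end{proof}

\section{The heat equation for the four families}\label{sec:ex}

\begin{proposition}\label{prop:ex}
Every function $\Theta$ in {\rm(a)--(d)} is singular.
\end{proposition}
\begin{proof}
Let $R$ be the underlying root system, with $R=C(m,n)$ in case (c). Put
$$
L=\{\lambda\in V:(\alpha,\lambda)\in\ZZ\text{ for all }\alpha\in R\}.
$$
This lattice contains $\gamma^\vee$ and is preserved by $r_\gamma$ for each even root $\gamma$.

A factor $\vartheta(p\tau,(\alpha,z))^\mu$ has index $\mu(\alpha,z)^2/p$, and so does the same expression with $\vartheta_{01}$. In every case these quadratic forms add up to a multiple $\kappa(z,z)$. In (a) this is the proportionality of the Killing form to the invariant form, and in (b) it follows from Weyl invariance. We find $\kappa=2(m-n)$ in (c) and $\kappa=0$ in (d).

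Consequently $T_{\mathbf p}\Theta$ is a constant multiple of $\Theta$ for $\mathbf p\in(6L)^2$. In case (d) this uses $\sum_{i,j}(x_i-y_j)=0$. Hence
$$
U=D_\kappa\Theta/\Theta
$$
is a meromorphic function on the compact torus $V_\CC/6(L\tau+L)$. It is enough to show that $U$ has no poles.

We use the following observation. Let $\Theta'$ be obtained from $\Theta$ by operators $T_{\mathbf p}$ and reflections $r_\gamma$, and suppose that it has the same divisor. Then $\Theta'/\Theta$ has no zeros or poles, and its multipliers under $6(L\tau+L)$ are independent of $z$ and $\tau$. Its logarithm is therefore affine in $z$, with linear part $\nu(\tau)$ such that both $\nu(\tau)$ and $\tau\nu(\tau)$ are constant. Thus $\Theta'/\Theta$ depends only on $\tau$. In particular, the corresponding affine map changes $U$ only by a function of $\tau$.

\emph{Mirrors.} The reflection in a mirror $H(\gamma,s)$ preserves the divisor. In (a), (c) and (d) this follows from $\gamma^\vee\in L$, together with $(2\varepsilon_i,\gamma^\vee),(2\delta_j,\gamma^\vee)\in2\ZZ$ in (c). In (b) we also use that $(\beta,\gamma^\vee)\in p\ZZ$ for long $\beta$ and short $\gamma$. Since $\Theta$ has a simple zero along the mirror, $U$ has at most a simple pole there. The reflection changes the sign of the polar part, so the polar part vanishes.

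\emph{Poles.} For each isotropic root $\alpha$ there is an even root $\gamma$ with $(\alpha,\gamma^\vee)=1$. The translations by $\gamma^\vee(\ZZ\tau+\ZZ)$ preserve the divisor. Using them and the reflections, it suffices to treat $H=H(\alpha,0)$ in (a), $H=\{x_1=y_1\}$ in (c), and $H=\{x_1=y_1+s(\tau)\}$ in (d).

Write $\Theta=\vartheta(x)^{-k}\Psi$, where $x=(\alpha,z)$ in (a) and (c), $x=(\alpha,z)-s(\tau)$ in (d), and $\Psi$ is a unit at the generic point of $H$. The term $\kappa\,\partial_\tau\log\Theta$ is regular there, because either $x$ is independent of $\tau$ or $\kappa=0$. As $(\alpha,\alpha)=0$, the polar part of $U$ is
$$
-2k\,x^{-1}\,\partial_\alpha\log\Psi|_H .
$$
We must therefore show that $\Psi|_H$ is constant in the direction $\alpha$.

In (a), the factors with $(\alpha,\beta)=0$ have this property. The other factors restrict to the same function on $H$ when their roots are congruent modulo $\RR\alpha$. Choose $e_{\pm\alpha}\in\g_{\pm\alpha}$ with nonzero bracket. If $(\alpha,\beta)\ne0$, then the odd element $e_\alpha+e_{-\alpha}$ acts on $\bigoplus_t\g_{\beta+t\alpha}$, and its square is a nonzero scalar. This space thus has superdimension zero, and the corresponding factors cancel on $H$.

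In (c), we have $\partial_\alpha=\partial_{x_1}+\partial_{y_1}$. On $H$ and for $i,j>1$, the factors $\vartheta(x_1\pm x_i)$ and $\vartheta(y_1\pm y_j)$ cancel up to sign against $\vartheta(x_i\pm y_1)$ and $\vartheta(x_1\pm y_j)$. The remaining factor that involves $x_1=y_1$ is
$$
\vartheta(2\tau,2x_1)\,\vartheta_{01}(2\tau,2x_1)/\vartheta(\tau,2x_1).
$$
By the product expansions, it depends only on $\tau$.

In (d), the defining product is unchanged by adding one constant to all the variables, so again $\partial_\alpha$ acts as $\partial_{x_1}+\partial_{y_1}$. On $H$ and for $i,j>1$, the factors $\vartheta(x_1-x_i)$ and $\vartheta(y_1-y_j)$ cancel up to sign against $\vartheta(x_i-y_1-s(\tau))$ and $\vartheta(x_1-y_j-s(\tau))$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A product of singular theta quotients of the same index on orthogonal spaces is singular. Together with Proposition \ref{prop:ex}, this proves one direction.

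Conversely, let $\Theta$ be singular of index $\kappa$. By Propositions \ref{prop:real}, \ref{prop:iso} and \ref{prop:ex} and Lemma \ref{lem:density}, we have
$$
\Theta=e^Q\prod_j\Theta_j,
$$
where $\Theta_j$ is equivalent to a member of the list and is singular of some index $\kappa_j$. Substituting into \eqref{eq:heat}, we find that
$$
\sum_j\Big(2(\nabla Q,\nabla\log\Theta_j)+4\pi i(\kappa_j-\kappa)\,\partial_\tau\log\Theta_j\Big)
$$
is holomorphic. Let $\alpha\in V_j$ be a normal and let $s\in S_\alpha$. The vanishing of the residue along $H(\alpha,s)$ gives
$$
\partial_\alpha Q=2\pi i(\kappa_j-\kappa)s_1\qquad\text{on }H(\alpha,s).
$$
The function $\partial_\alpha Q$ is affine in $z$ and constant on this hyperplane, so it equals $A(\tau)(\alpha,z)+B(\tau)$. Hence
$$
A(\tau)(s_1\tau+s_2)+B(\tau)=2\pi i(\kappa_j-\kappa)s_1\qquad\text{for all }s\in S_\alpha .
$$
Since $S_\alpha$ is not contained in a line, we get $A=B=0$ and $\kappa_j=\kappa$. The normals span $V$, so $Q$ depends only on $\tau$. We absorb $e^Q$ into $\Theta_1$.
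\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hol}]
The divisor of a holomorphic Jacobi form of positive-definite index is ample on the corresponding complex torus. It is therefore not invariant under a one-parameter group of translations, and so the normals span $V$. There are no isotropic vectors, so only the cases of Proposition \ref{prop:real} occur in Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:star}]
The condition is sufficient by Proposition \ref{prop:ex}. For the converse, note that if $\alpha$ is an outermost point of the support of $m$ on its line, then the order along $H(\alpha,(1,0))$ is $m(\alpha)$. Thus the lines of normals are exactly the lines that meet the support. Applied to a difference $m-m'$, the same remark shows that the divisor determines $m$. In particular Theorem \ref{th:main} applies with a single factor.

All the sets $S_\alpha$ are invariant under $\SL_2(\ZZ)$. Hence all the lattices $G_\gamma$ attached to mirrors and $\Lambda_\alpha$ attached to poles are multiples of $\ZZ^2$. This excludes (b) and (c), where one of these lattices has prime index in another.

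In (a) and (d) we rescale $z$ so that, for every even or isotropic root $\alpha$, the set $S_\alpha$ is a translate of $\ZZ^2$, a translate of $\ZZ^2\setminus2\ZZ^2$, or a union of two cosets of $\ZZ^2$. The only non-empty $\SL_2(\ZZ)$-invariant subset of $(\RR/\ZZ)^2$ with at most two elements is $\{0\}$. We apply this to $S_\alpha/\ZZ^2$, and in the punctured case to the missing class modulo $2\ZZ^2$. It follows that all translations are trivial, so the divisor is that of some $\vartheta_\g$.
\end{proof}

\section{A remark and a question}

\begin{remark}
Kudla \cite{Kud} showed that the leading Fourier--Jacobi coefficient of a Borcherds product at any one-dimensional cusp is a quotient of theta functions with characteristics. If the product is holomorphic of singular weight, then this coefficient is a holomorphic Jacobi form of singular weight. Corollary \ref{cor:hol} therefore describes it whenever its index is nonzero. No splitting of the underlying lattice is required.
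\end{remark}

\begin{question}
We used that the normals are real to obtain $k\le2$ in Lemma \ref{lem:plane}. Over $\CC$, the function $u^{-k}-v^{-k}$ is harmonic for every $k$. Which quotients of theta functions on powers of an elliptic curve with complex multiplication are eigenfunctions of a Laplacian? In particular, can the local models with $k=3,4,6$ occur in irreducible examples of rank greater than two?
\end{question}

\begin{thebibliography}{99}

\bibitem{AABGP} B. Allison, S. Azam, S. Berman, Y. Gao and A. Pianzola, \emph{Extended affine Lie algebras and their root systems}, Mem. Amer. Math. Soc. \textbf{126} (1997).

\bibitem{AK} H. Aoki and H. Kawanoue, \emph{A characterization of root systems from the viewpoint of denominator formulae}, preprint.

\bibitem{Gor} M. Gorelik, \emph{Weyl denominator identity for affine Lie superalgebras with non-zero dual Coxeter number}, J. Algebra \textbf{337} (2011).

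\bibitem{GR} M. Gorelik and S. Reif, \emph{A denominator identity for affine Lie superalgebras with zero dual Coxeter number}, Algebra Number Theory \textbf{6} (2012).

\bibitem{GS} M. Gorelik and A. Shaviv, \emph{Generalized reflection root systems}, J. Algebra \textbf{491} (2017).

\bibitem{GSZ} V. Gritsenko, N.-P. Skoruppa and D. Zagier, \emph{Theta blocks}, J. Eur. Math. Soc., published online (2024).

\bibitem{Kac77} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem{Kac78} V. G. Kac, \emph{Infinite-dimensional algebras, Dedekind's $\eta$-function, classical M\"obius function and the very strange formula}, Adv. Math. \textbf{30} (1978), 85--136.

\bibitem{KW} V. G. Kac and M. Wakimoto, \emph{Integrable highest weight modules over affine superalgebras and number theory}, in: Lie Theory and Geometry, Progr. Math. \textbf{123}, Birkh\"auser, 1994, 415--456.

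\bibitem{Kud} S. Kudla, \emph{Another product for a Borcherds form}, Contemp. Math. \textbf{664} (2016).

\bibitem{Lan} E. Langmann, \emph{Source identity and kernel functions for elliptic Calogero--Sutherland type systems}, Lett. Math. Phys. \textbf{94} (2010).

\bibitem{Mac} I. G. Macdonald, \emph{Affine root systems and Dedekind's $\eta$-function}, Invent. Math. \textbf{15} (1972), 91--143.

\bibitem{Rei} S. Reif, \emph{Denominator identity for twisted affine Lie superalgebras}, Int. Math. Res. Not. (2014).

\bibitem{Sai} K. Saito, \emph{Extended affine root systems I}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985), 75--179.

\bibitem{Ser} V. Serganova, \emph{On generalizations of root systems}, Comm. Algebra \textbf{24} (1996), 4281--4299.

\bibitem{Wan} H. Wang, \emph{There are no extremal eutactic stars other than root systems}, Bull. Lond. Math. Soc. \textbf{57} (2025), 16--22.

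\bibitem{WW} H. Wang and B. Williams, \emph{On the non-existence of singular Borcherds products}, to appear in Amer. J. Math.

\end{thebibliography}
\end{document}
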